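\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The minimum spectral radius of a matrix with a prescribed number of ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all $n$ and $e$ we determine the least spectral radius of an $n\times n$ $(0,1)$-matrix with $e$ ones, and we construct a matrix attaining it. In 1987 R. Brualdi and E. Solheid solved this problem when at most a quarter of the entries are zero, and otherwise located the minimum between consecutive integers. Our proof also covers matrices with zero trace, and it gives the best possible lower bound for the spectral radius of a nonnegative matrix in terms of its order, largest entry and sum of entries. As a consequence we disprove a conjecture of V. Gubarev on the growth of partially commutative monoids.
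\end{abstract}

{\bf keywords}: $(0,1)$-matrices, nonnegative matrices, minimum spectral radius, digraphs

\section{Introduction}

\subsection{Matrices with bounded spectral radius}

Write $\rho(A)$ for the spectral radius of a square matrix $A$. Fix a real number $\beta\geq1$ and put
$$k=\lfloor\beta\rfloor,\qquad \theta=\beta-k,\qquad U=\theta(\beta-1).$$
For an integer $r\geq3$, call a pair $(c,c')$ {\it $r$-feasible} if
\begin{equation}\label{feas}
0<c,c'<U\quad\hbox{and}\quad (U-c)(U-c')\geq\theta^2\beta(r-2).
\end{equation}
With $[x]$ denoting the integer part of $x$, define
\begin{equation}\label{hdef}
\begin{aligned}
h(r)&=\tbinom r2 &&(0\leq r\leq k),\\
h(k+r)&=\tbinom k2+\tbinom r2+[\theta(\beta-r)] &&(1\leq r\leq k),\\
h(2k+r)&=2\tbinom k2+\tbinom r2-1+\max(c+c') &&(r\geq3).
\end{aligned}
\end{equation}
The maximum is over $r$-feasible pairs of integers. If there is no such pair, as happens for all $r>k+1$, then $h(2k+r)$ is undefined. Let $\mathcal T_n$ be the set of triples $(p,p',m)$ of nonnegative integers such that $h(m)$ is defined and
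$$p(k+1)+p'k+m=n,\qquad pp'm=0.$$
Our main theorem is as follows.
\bigskip

\noindent{\bf Theorem A.} The largest number of ones in an $n\times n$ $(0,1)$-matrix with spectral radius at most $\beta$ is
$$E(n,\beta)=\binom{n+1}2+\max_{(p,p',m)\in\mathcal T_n}\bigl\{p\,h(k+1)+p'h(k)+h(m)\bigr\}.$$
Hence, for $\binom n2<e\leq n^2$, the minimum spectral radius of an $n\times n$ $(0,1)$-matrix with $e$ ones is the least $\beta\geq1$ with $E(n,\beta)\geq e$.
\bigskip

For $e\leq\binom n2$ the minimum is $0$. At most eight triples need to be compared in Theorem A: the two extreme ones with $m=0$, three more with $p=0$, and three more with $p'=0$. Each triple corresponds to an explicit block triangular matrix, with $p$ diagonal blocks of order $k+1$, $p'$ of order $k$, and one of order $m$.

The third line of (\ref{hdef}) cannot be omitted. For example, the minimum for $n=25$ and $e=441$ is the largest root of $x^4-25x^3+184x^2-337x+81$, about $11.2887$, and only irreducible matrices attain it.

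Theorem A has a counterpart for real entries.
\bigskip

\noindent{\bf Theorem B.} In (\ref{hdef}) read $[x]$ as $x$ and allow real $r$-feasible pairs, so that $\max(c+c')=2\theta\bigl(\beta-1-\sqrt{\beta(r-2)}\bigr)$ when this number is positive. Then the largest sum of entries of an $n\times n$ matrix with entries in $[0,1]$ and spectral radius at most $\beta$ is
$$\binom{n+1}2+\max_{(p,p',m)\in\mathcal T_n}\bigl\{p\,h(k+1)+p'h(k)+\lfloor p'/2\rfloor\theta^2+h(m)\bigr\}.$$

\subsection{Matrices with prescribed sum of entries}

B. Schwarz \cite{Sch} asked in 1964 how large and how small the spectral radius of a nonnegative matrix can become when its entries are rearranged. He showed that both extremes occur at matrices with monotone rows and columns. For $(0,1)$-matrices the maximum was studied in 1985 by R. Brualdi and A. Hoffman \cite{BH} and by S. Friedland \cite{Fr}. Their conjecture was proved by Y.-J. Cheng and C.-w. Weng \cite{CW}, who also treated zero trace and gave an upper bound for real entries. For graphs the maximum was found by P. Rowlinson \cite{Row}, and a recent preprint of D. Stevanovi\'c \cite{Ste} treats connected graphs.

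The minimum was taken up by R. Brualdi and E. Solheid \cite{BS} in 1987. They showed that it equals $(n+\sqrt{n^2-4\tau})/2$ when the number $\tau$ of zeros is at most $n^2/4$. For larger $\tau$ they bounded it between two consecutive integers; see also \cite{Ch} and the survey \cite{Br}. Their exact formula covers the range in which the minimum is at least $n/2$. As far as we know, the general case has remained open. Theorems A and B and Corollary~\ref{trace} solve the minimum problem for each of the three classes of matrices in \cite{CW}.

A closely related problem asks for the least growth rate of a partially commutative monoid with given numbers of generators and commuting pairs. D. Fisher and J. Nonis gave a lower bound in 1990 (see \cite[Theorem 7.2]{Gu}). V. Gubarev \cite{Gu} derived an exact value from the conjecture that the extremal commutation graphs are joins as soon as they have more than $n^2/4$ edges. His candidates are joins of triangle-free graphs, and they are the analogues of the matrices behind the first two lines of (\ref{hdef}). We show that this conjecture is false.

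Two earlier ideas enter our proof. The first is the rearrangement argument of Schwarz. The second, from \cite{CW}, is to compare a matrix with one in which the surplus of several rows is collected in a single column. We combine them with the convexity of the partial sums of a Perron vector.

\subsection{Organization of the paper}

Section~\ref{s2} reduces the problem to staircase matrices. Section~\ref{s3} attaches a convex function to such a matrix and constructs the extremal blocks. The key step is Theorem~\ref{key} in Section~\ref{s4}, which shows that no other blocks are needed. Theorems A and B are proved together in Section~\ref{s5}. Section~\ref{s6} contains three applications:
\begin{enumerate}
\item[1.] the minimum for $(0,1)$-matrices with zero trace;
\item[2.] a jump of the minimum at every integer;
\item[3.] the disproof of Gubarev's conjecture.
\end{enumerate}

\section{Preliminaries}\label{s2}

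We use the following standard facts about a nonnegative square matrix $A$ \cite[Chapter 8]{HJ}. The spectral radius is continuous and nondecreasing in the entries. If $Ax\leq\lambda x$ for a positive vector $x$, then $\rho(A)\leq\lambda$. If $\lambda>\rho(A)$, then $(\lambda I-A)^{-1}\mathbf 1$ is positive. If $A$ is irreducible, it has a positive eigenvector for $\rho(A)$.

Let $\Lambda=\mathbb Z$ for Theorem A and $\Lambda=\mathbb R$ for Theorem B, and let $[x]$ be the largest element of $\Lambda$ not exceeding $x$. Note that if $y\in\Lambda$ and $y>[x]$, then $y>x$.

A square matrix $A$ is {\it admissible} if its entries lie in $\Lambda\cap[0,1]$ and $\rho(A)\leq\beta$. The {\it weight} of a matrix $A=(a_{ij})$ of order $n$ is
$$w(A)=\sum_{i,j}a_{ij}-\binom{n+1}2.$$
Let $M(n)$ be the largest weight of an admissible matrix of order $n$, and call the admissible matrices of this weight {\it extremal}. Write $J$ for an all-one matrix, $J_r$ for the one of order $r$, and
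$$A\boxplus A'=\begin{pmatrix}A&O\\ J&A'\end{pmatrix}.$$
Then $w(A\boxplus A')=w(A)+w(A')$ and $\rho(A\boxplus A')=\max(\rho(A),\rho(A'))$.

For $0\leq q_1\leq\cdots\leq q_n\leq n$ in $\Lambda$, let $S(q_1,\ldots,q_n)$ be the matrix with $(t,j)$ entry $\min(1,\max(0,q_t-j+1))$. Its row $t$ has sum $q_t$ and is pushed as far to the left as possible. We call this matrix a {\it staircase} if $q_t\geq t$ for all $t$. We call it {\it tidy} if no open interval $(j,j+1)$ with $j\in\mathbb Z$ contains $q_t$ for two different indices $t$. A staircase is irreducible if $q_t>t$ for all $t<n$, and otherwise it is a $\boxplus$-sum of two staircases.

The next lemma is a form of the argument of Schwarz \cite{Sch}.

\begin{lem}\label{sort}
If $A$ has entries in $[0,1]$ and its row sums in nondecreasing order are $q_1,\ldots,q_n$, then $\rho(S(q_1,\ldots,q_n))\leq\rho(A)$.
\end{lem}
\begin{proof}
Let $\lambda>\rho(A)$ and choose $x>0$ with $Ax\leq\lambda x$. After a simultaneous permutation of rows and columns, $x_1\leq\cdots\leq x_n$. Let $X$ be the piecewise linear function with $X(j)=x_1+\cdots+x_j$ for $0\leq j\leq n$. If row $i$ of $A$ has sum $r_i$, then $X(r_i)\leq(Ax)_i\leq\lambda x_i$. For each $t$ there is an $i\leq t$ with $q_t\leq r_i$, so $X(q_t)\leq\lambda x_i\leq\lambda x_t$. Thus $S(q_1,\ldots,q_n)x\leq\lambda x$. Now let $\lambda$ tend to $\rho(A)$.
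\end{proof}

\begin{lem}\label{tidy}
For every $n$ there is an extremal tidy staircase of order $n$.
\end{lem}
\begin{proof}
By Lemma~\ref{sort}, some $S(q_1,\ldots,q_n)$ is extremal. Its column sums are nonincreasing. Applying Lemma~\ref{sort} to its reflection in the antidiagonal, we may push every column as far down as possible. In column $j+1$ this affects only the rows with $j<q_t<j+1$, so the result is a tidy matrix of the same form.

In a tidy matrix, $q_t<t$ implies $q_i\leq t-1$ for all $i<t$. Replace every $q_t$ by $\max(q_t,t)$. The old and new matrices have a common block triangular form in which each changed row contributes a diagonal block of order one. Since $\beta\geq1$, the new matrix is admissible.
\end{proof}

\begin{rem}
The restriction $\beta\geq1$ loses nothing. If $0\leq\beta<1$, then Lemma~\ref{sort} and the diagonal entries give $q_t\leq t-1+\beta$. So the largest sum of real entries is $\binom n2+n\beta$, attained by a triangular matrix.
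\end{rem}

\section{Spectral bound via a convex function}\label{s3}

\subsection{The profile of a staircase}

Let $S=S(q_1,\ldots,q_n)$ be a staircase. For $0\leq j<n$, let $S^{(j)}$ be the staircase obtained by deleting the first $j$ rows and columns. Then
$$w(S)=\sum_{t=1}^j(q_t-t)+w(S^{(j)}).$$
The {\it profile} of $S$ is the function $z$ on $[0,n]$ that is linear between consecutive integers, has $z(n)>0$, and satisfies $\beta(z(t)-z(t-1))=z(q_t)$ for $t=1,\ldots,n$. Since $q_t\geq t$, this recursion determines $z$ up to a positive factor. The profile of $S^{(j)}$ is the restriction of $z$ to $[j,n]$, translated. For integers $j\leq u$ we have
\begin{equation}\label{sum}
\beta\bigl(z(u)-z(j)\bigr)=\sum_{t=j+1}^u z(q_t).
\end{equation}
We call $S$ {\it regular} if $z(0)\geq0$ and $z(1),\ldots,z(n)>0$.

\begin{lem}\label{reg}
A regular staircase is admissible, and its profile is strictly increasing and convex. An irreducible admissible staircase is regular.
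\end{lem}
\begin{proof}
Let $S$ be regular. The numbers $x_t=z(t)-z(t-1)=z(q_t)/\beta$ are positive. So $z$ is strictly increasing, and then $x_t$ is nondecreasing in $t$. Moreover $(Sx)_t=z(q_t)-z(0)\leq\beta x_t$, so $\rho(S)\leq\beta$.

If $S$ is irreducible and admissible, there are $x>0$ and $\varepsilon\in\{0,1\}$ with $\beta x=Sx+\varepsilon\mathbf 1$. Then $z(t)=\varepsilon+x_1+\cdots+x_t$ defines the profile.
\end{proof}

When $z$ is strictly increasing, put
$$\sigma_j=z(j+1)-z(j)=\frac{z(q_{j+1})}{\beta},\qquad \ell_j=\frac{z(j)}{\sigma_j},\qquad \ell(S)=\ell_0.$$
Such a staircase is regular if and only if $\ell(S)\geq0$. For regular $S$, convexity gives
\begin{equation}\label{tan}
z(u)\geq z(j)+\sigma_j(u-j)=\sigma_j(\ell_j+u-j)\qquad(0\leq u\leq n).
\end{equation}
Also, if $u$ is an integer with $j<u\leq q_{j+1}$, then $\ell_j\leq\beta z(j)/z(u)$, and (\ref{sum}) gives
\begin{equation}\label{ell}
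\ell_j\leq\beta-\sum_{t=j+1}^u\frac{z(q_t)}{z(u)}\leq\beta-(u-j).
\end{equation}
The first inequality is an equality when $u=q_{j+1}$.

One special shape occurs repeatedly. Suppose that $q_1=d+1$ and $q_2=\cdots=q_{d+1}=f$, where $d\geq1$ and $f\geq d+2$ are integers. Suppose also that $z>0$ on $[f,n]$ and that
$$\alpha:=\beta-\sum_{t=d+2}^f\frac{z(q_t)}{z(f)}>0.$$
Then $z$ is strictly increasing, and (\ref{sum}) gives
\begin{equation}\label{shape}
\beta z(d+1)=\alpha z(f),\qquad \ell(S)=\beta-1-\frac{d\beta}{\alpha}.
\end{equation}

\subsection{The standard blocks}

For a staircase $F$ and $c\in\Lambda\cap[0,k]$, define the staircase
$$J_k*_cF=\begin{pmatrix}J_k&X\\ J&F\end{pmatrix},$$
where the first column of $X$ has entries in $[0,1]$ with sum $c$, pushed as far down as possible, and the other columns of $X$ are zero. Its weight is $\binom k2+c+w(F)$.

\begin{lem}\label{attach}
If $F$ is regular, $c\in\Lambda$ and $0\leq c\leq\theta\ell(F)$, then $J_k*_cF$ is admissible.
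\end{lem}
\begin{proof}
By (\ref{ell}), $c\leq U<k$. If $c=0$, the matrix is $J_k\boxplus F$. If $c>0$, its profile is positive on $[k,k+1]$, and this interval contains its first $k$ row sums. So the profile is strictly increasing, and by (\ref{sum}),
$$\beta z(0)=\theta z(k)-c\sigma_k=\sigma_k(\theta\ell(F)-c)\geq0.$$
Thus the matrix is regular.
\end{proof}

\begin{defn}
The {\it standard blocks} are the matrices
$$J_r\quad\hbox{and}\quad B_r=J_k*_{[\theta(\beta-r)]}J_r\qquad(1\leq r\leq k),$$
together with
$$C_r(c,c')=J_k*_cS\bigl(r-1,\ \underbrace{r,\ldots,r}_{r-2},\ r+c',\ \underbrace{k+r,\ldots,k+r}_{k}\bigr)$$
for $r\geq3$ and $r$-feasible pairs $(c,c')\in\Lambda^2$.
\end{defn}

\begin{lem}\label{blocks}
The standard blocks are admissible. The largest weight of a standard block of order $m$ is $h(m)$.
\end{lem}
\begin{proof}
Since $\ell(J_r)=\beta-r$, Lemma~\ref{attach} applies to $B_r$. For the staircase $S$ in the definition of $C_r(c,c')$, we have $z(r+c')/z(r)=1+c'/\theta$. So (\ref{shape}) holds with $d=r-2$ and $\alpha=(U-c')/\theta$, and
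$$\theta\ell(S)=U-\frac{\theta^2\beta(r-2)}{U-c'}.$$
Thus the last inequality in (\ref{feas}) says precisely that $c\leq\theta\ell(S)$. The weights are read off from the row sums. In particular, $w(C_r(c,c'))=2\binom k2+\binom r2-1+c+c'$.
\end{proof}

\section{Extremal matrices of indecomposable order}\label{s4}

Call $n$ {\it indecomposable} if no extremal matrix of order $n$ has the form $A\boxplus A'$.

\begin{thm}\label{key}
If $n$ is indecomposable, then some standard block of order $n$ is extremal.
\end{thm}

For $n\leq k$ we take $J_n$. In the rest of this section, $n=k+m$ is indecomposable and $m\geq1$.

\subsection{The first $k$ rows}

For a staircase $F$ of order $m$ with strictly increasing profile, put
$$\Phi(F)=w(F)+\theta\ell(F).$$
Call $F$ {\it optimal} if it is regular and maximizes $\Phi$ among the regular staircases of order $m$. We do not round $\Phi$, even when $\Lambda=\mathbb Z$.

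\begin{lem}\label{opt}
There is a tidy optimal staircase. If $F$ is optimal and $c=[\theta\ell(F)]$, then $J_k*_cF$ is extremal, $c>0$, and $F$ is irreducible. In particular $\theta>0$.
\end{lem}
\begin{proof}
Let $S$ be an extremal tidy staircase of order $n$. It is irreducible, and hence regular. By (\ref{sum}) and (\ref{tan}),
$$\beta z(k)\geq\sum_{t=1}^kz(q_t)\geq kz(k)+\sigma_k\sum_{t=1}^k(q_t-k).$$
So $\sum_{t\leq k}(q_t-k)\leq\theta\ell_k$, and $M(n)\leq\binom k2+\Phi(S^{(k)})$. Conversely, Lemma~\ref{attach} gives $M(n)\geq\binom k2+[\Phi(F)]$ for every regular $F$ of order $m$.

For $\Lambda=\mathbb R$ it follows that the tidy staircase $S^{(k)}$ is optimal. For $\Lambda=\mathbb Z$ there are finitely many staircases, and all are tidy. In both cases $M(n)=\binom k2+[\Phi(F)]=w(J_k*_cF)$ for every optimal $F$. This matrix would be a $\boxplus$-sum if $c=0$ or if $F$ were reducible.
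\end{proof}

\begin{lem}\label{move}
Starting from an optimal staircase, change the row sums continuously if $\Lambda=\mathbb R$, or one at a time in steps of $\pm1$ if $\Lambda=\mathbb Z$. Suppose that the matrices obtained are staircases with strictly increasing profiles, and that $\Phi$ never decreases. Then they are all optimal.
\end{lem}
\begin{proof}
As long as $\ell\geq0$, the staircase is regular and hence optimal, so $[\theta\ell]>0$ by Lemma~\ref{opt}. For $\Lambda=\mathbb R$ this means that $\ell$ cannot reach $0$. For $\Lambda=\mathbb Z$ it means that $\theta\ell\geq1$. The next step raises the weight by at most $1$, so it lowers $\theta\ell$ by at most $1$.
\end{proof}

\begin{lem}\label{first}
Let $F=S(q_1,\ldots,q_m)$ be optimal, with $m\geq2$.
\begin{enumerate}
\item[(i)] If $F$ is tidy, then $q_1$ is an integer.
\item[(ii)] If $q_1=d+1$ for an integer $d\geq1$, and $q_2\geq d+2$, then $q_{d+1}<q_{d+2}$.
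\end{enumerate}
\end{lem}
\begin{proof}
Changing the first row sum to $x\in[1,q_2]$ does not affect $z$ on $[1,m]$. Up to a constant, $\Phi$ becomes $x+\theta\beta z(1)/z(x)$. This function is strictly convex on any interval where $z$ is linear, so from an interior point it increases strictly in at least one direction. By Lemma~\ref{move}, $q_1$ is not interior to such a subinterval of $[1,q_2]$ with integer endpoints. If $F$ is tidy and $j<q_1<j+1$, then $[j,j+1]$ is such an interval. If $q_{d+1}=q_{d+2}$ in (ii), then $[d,d+2]$ is one.
\end{proof}

Choose a tidy optimal $F$. If $m\leq k$, then (\ref{ell}) with $u=q_1$ gives
$$\Phi(F)\leq\tbinom m2-(m-q_1)+\theta(\beta-q_1)\leq\Phi(J_m).$$
So $J_m$ is optimal and $B_m$ is extremal. From now on we assume $m>k$. The symbols $q_t$, $z$, $\sigma_j$ and $\ell_j$ refer to $F$.

\subsection{The first rows of $F$}

Write $q_1=d+1$. Then $d\geq1$ by irreducibility, and $d+1\leq k<m$ by (\ref{ell}). As a function of $q_2,\ldots,q_{d+1}\in[d+1,q_{d+2}]$, the value of $\Phi$ is a constant plus $\sum_{t=2}^{d+1}\varphi(q_t)$, where
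$$\varphi(x)=x-\theta\,\frac{z(x)}{z(d+1)}.$$
Let $f$ be the least point of this interval at which the concave function $\varphi$ is largest. Then $f$ is an integer or $f=q_{d+2}$. We move $q_2,\ldots,q_{d+1}$ to $f$, keeping them in order. By Lemma~\ref{move} the result is optimal, so we may assume that
$$q_2=\cdots=q_{d+1}=f.$$
The rows after row $d+1$ are unchanged, and still satisfy the tidiness condition.

Irreducibility gives $f>d+1$, and hence $f\geq d+2$. By Lemma~\ref{first}(ii), $f<q_{d+2}$. So $f$ is an integer, and the right derivative of $\varphi$ at $f$ is at most $0$:
\begin{equation}\label{slope}
\theta\sigma_f\geq z(d+1).
\end{equation}

Put $s=f-1$ and $b=s-d\geq1$. For the $b$ rows $d+2,\ldots,f$, define the positive numbers
$$c'=\sum_{t=d+2}^f(q_t-f),\qquad g=\sum_{t=d+2}^f\Bigl(\frac{z(q_t)}{z(f)}-1\Bigr),\qquad \gamma=b+g.$$
Then $\alpha=\beta-\gamma=\beta z(d+1)/z(f)$ is positive. Put
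$$a=\frac{d\beta}{\alpha}=d+\frac{d\gamma}{\alpha},\qquad \kappa=\frac{\theta\beta}{\alpha}>\theta.$$
By (\ref{shape}), $\ell(F)=\beta-1-a$. So the number $c$ of Lemma~\ref{opt} is $[U-\kappa d]$.

\begin{lem}\label{par}
We have $\kappa<1$, $c'<g$, $c+c'<k-s$, and $c'>b+\theta(a-s)$.
\end{lem}
\begin{proof}
The staircase $J_1\boxplus F^{(1)}$ is regular and reducible, so it is not optimal. Its value of $\Phi$ is $\Phi(F)-d+\kappa d$. Hence $\kappa<1$.

By (\ref{slope}), $\sigma_f\geq z(f)/\kappa$, so (\ref{tan}) gives $c'\leq\kappa g<g$. Since $U=\kappa\alpha-\theta$,
$$0<c+c'\leq\kappa(\alpha-d+g)-\theta=\kappa(\beta-s)-\theta<k-s.$$
In particular $f\leq k$. So $J_f\boxplus F^{(f)}$ is also regular and reducible. Its value of $\Phi$ is $\Phi(F)+b-c'+\theta(a-s)$, which gives the last inequality.
\end{proof}

\subsection{Two comparisons}

Let $N=k+f$ and
$$\tau=\sum_{t=f+1}^k(N-q_t).$$
We compare $J_k*_cF$ with two $\boxplus$-sums. The comparisons will show that rows and columns $f+1,\ldots,N$ of $F$ nearly form a block $J_k$.

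We have $\sum_{t\leq f}q_t=f^2-b+c'$, and therefore $\sum_{t\leq k}q_t=k^2-b+c'-\tau$. Hence
$$M(n)=2\tbinom k2+c+c'-b-\tau+w(F^{(k)}).$$
The matrix $J_k\boxplus\bigl(J_k*_{[\theta\ell_k]}F^{(k)}\bigr)$ has order $n$, and it is admissible but not extremal. So
\begin{equation}\label{cmp1}
c+c'-b-\tau>\theta\ell_k.
\end{equation}
With Lemma~\ref{par} this gives $\tau<k-s-b\leq k-f$. Consequently
\begin{equation}\label{low}
f<k,\qquad q_k>N-1,\qquad m\geq N\geq k+3.
\end{equation}

For the second comparison, put $Y=d+\sum_{t=2}^{k+1}(q_t-k-1)$. Then
$$M(n)=2\tbinom k2+c+Y+w(F^{(k+1)}).$$
Comparison with $B_1\boxplus\bigl(J_k*_{[\theta\ell_{k+1}]}F^{(k+1)}\bigr)$ gives
\begin{equation}\label{cmp2}
c+Y>[U]+[\theta\ell_{k+1}].
\end{equation}
Define
$$\mu=k-s-\ell_{k+1},\qquad \delta=1-\frac{[U]-c}{d}.$$
Then $\delta\leq1$. If $\Lambda=\mathbb R$, then $\delta=1-\kappa<1-\theta$.

\begin{lem}\label{mid}
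We have $\mu<\delta$, $a>s$ and $q_{k+1}=N$.
\end{lem}
\begin{proof}
Write $\sigma=\sigma_{k+1}$ and $\ell=\ell_{k+1}$. Apply (\ref{sum}), and (\ref{tan}) with $j=k+1$, to the $k-d$ rows $d+2,\ldots,k+1$. This gives
$$\beta\sigma\ell-\alpha z(f)\geq\sigma\Bigl((k-d)\ell+\sum_{t=d+2}^{k+1}(q_t-k-1)\Bigr).$$
Each of the rows $2,\ldots,d+1$ has $q_t-k-1=-\ell-\mu$. Therefore
\begin{equation}\label{Y}
Y\leq\theta\ell+d(1-\mu)-\alpha z(f)/\sigma.
\end{equation}
By (\ref{cmp2}), $c+Y-[U]>\theta\ell$. Hence $d(\delta-\mu)>\alpha z(f)/\sigma>0$, and $\mu<\delta$.

Inequality (\ref{tan}) with $j=k+1$ reads $z(u)\geq\sigma(u-f-\mu)$. Summing it over $u=q_{d+2},\ldots,q_f$ gives $\gamma z(f)\geq\sigma(c'-b\mu)$. Since $d\gamma/\alpha=a-d$, we obtain
\begin{equation}\label{ad}
(a-d)(\delta-\mu)>c'-b\mu.
\end{equation}
If $\Lambda=\mathbb Z$, then $c'\geq b$, because $q_{d+2}>f$. If $\Lambda=\mathbb R$, then $c'>b(1-\theta)$ by Lemma~\ref{par}, because $a>d$. In both cases $c'\geq b\delta$. So (\ref{ad}) gives $a-d>b$, that is, $a>s$. Lemma~\ref{par} now gives $c'>b$.

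Suppose that $q_{k+2}\geq N+1$. Then $\ell\leq\beta-f$ by (\ref{ell}), so $\mu\geq1-\theta$. For $\Lambda=\mathbb R$ this contradicts $\mu<\delta$. For $\Lambda=\mathbb Z$ we have $0<\mu<1$ and $c'\geq b+1$, so $c'-b\mu\geq(b+1)(1-\mu)$. Then (\ref{ad}) gives $a>s+1$, and
$$c\leq\theta(\beta-1-a)<\theta(k-s-1)<\theta\ell.$$
By (\ref{Y}), also $Y\leq\theta(\ell+d)\leq U$. Since $c$ and $Y$ are integers, these two bounds contradict (\ref{cmp2}).

So $N-1<q_k\leq q_{k+1}\leq q_{k+2}<N+1$ by (\ref{low}). These three rows satisfy the tidiness condition, and therefore $q_{k+1}=N$.
\end{proof}

Normalize the profile by $z(N)=1$, and put
$$\eta=\sum_{t=k+1}^N\bigl(z(q_t)-1\bigr).$$
By Lemma~\ref{mid}, all terms of $\eta$ and of $\tau$ are nonnegative.

\begin{lem}\label{budget}
We have $0\leq c'-\tau\leq g(\theta-\eta)$.
\end{lem}
\begin{proof}
By (\ref{ell}) with $u=N$,
$$\ell_k=\beta-f-\eta,\qquad \ell_{k+1}\leq\beta-s-\eta.$$
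The second relation gives $\eta\leq\mu+\theta<\delta+\theta$. So $\eta<2$, and $\eta<1$ if $\Lambda=\mathbb R$. Since $a>s$, we have $c<\theta(\beta-f)$, and (\ref{cmp1}) gives $c'-\tau>b-\theta\eta$. Thus $c'-\tau$ is positive if $\Lambda=\mathbb R$, and it is an integer greater than $-1$ if $\Lambda=\mathbb Z$. This proves the first inequality.

Let $\omega=z(q_N)$, so that $1\leq\omega\leq1+\eta$. The slope of $z$ on $[0,N]$ is at most $\omega/\beta$. Hence
$$D:=\sum_{t=f+1}^k\bigl(1-z(q_t)\bigr)\leq\frac{\tau\omega}{\beta}.$$
By (\ref{sum}), $\beta z(f)=\theta-\eta+D$. The slope of $\beta z$ on $[t-1,t]$ is $z(q_t)$, so
$$\beta\bigl(z(u)-z(f)\bigr)\geq u-f-D\qquad(f\leq u\leq N).$$
Summing over $u=q_{d+2},\ldots,q_f$ gives $g(\theta-\eta+D)\geq c'-bD$. Therefore
\begin{equation}\label{main}
g\theta\geq c'+g\eta-\frac{\gamma\omega}{\beta}\,\tau.
\end{equation}
If $\gamma\omega>\beta$, then $\tau\leq c'<g$ and (\ref{main}) give
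$$g\theta\geq g\Bigl(1-\frac{\gamma\omega}{\beta}\Bigr)+g(\omega-1)=\frac{g\omega\alpha}{\beta}=\frac{g\omega\theta}{\kappa}>g\theta,$$
a contradiction. So $\gamma\omega\leq\beta$, and (\ref{main}) gives the second inequality.
\end{proof}

\subsection{The proof of Theorem~\ref{key}}

Put $c''=\sum_{t=k+1}^N(q_t-N)$ and $y=c'-\tau+c''$. Then $y\in\Lambda$ and $y\geq0$, and the rows $d+2,\ldots,N$ of $F$ have total sum $bf+kN+y$. If $m=N$, then $c''=\eta=0$. If $m>N$, then $c''\leq\eta\ell_N$ by (\ref{tan}). Lemma~\ref{budget} gives $0\leq\eta\leq\theta$, and it follows that either $y\leq\theta g$, or $m>N$ and $y\leq\theta\ell_N$.

Suppose that $m>N$ and $y\leq\theta\ell_N$. Let $F_0=S(d+1,f,\ldots,f)$, of order $f$. By (\ref{shape}), $\ell(F_0)=\beta-1-d\beta/(\beta-b)\geq\ell(F)$. So
$$(J_k*_cF_0)\boxplus\bigl(J_k*_yF^{(N)}\bigr)$$
is admissible by Lemma~\ref{attach}. It has the same order and weight as $J_k*_cF$, which is impossible because $n$ is indecomposable.

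Hence $y\leq\theta g<k$. Consider the staircase
$$F_1=S\bigl(d+1,\ \underbrace{f,\ldots,f}_{f-2},\ f+y,\ \underbrace{N,\ldots,N}_{k}\bigr)$$
of order $N$. Since $\beta-b-y/\theta\geq\alpha$, formula (\ref{shape}) gives
$$\ell(F_1)=\beta-1-\frac{d\beta}{\beta-b-y/\theta}\geq\ell(F).$$
Let $F'=F_1$ if $m=N$, and $F'=F_1\boxplus F^{(N)}$ otherwise. Then $F'$ is regular, $w(F')=w(F)$, and $\ell(F')=\ell(F_1)$. So $F'$ is optimal. By Lemma~\ref{opt} it is irreducible, which forces $m=N$ and $y>0$. Lemma~\ref{first}(ii), applied to $F_1$, forces $b=1$, so $f=d+2$.

Now $0<y<U$ and $0<c\leq\theta\ell(F_1)$. As in the proof of Lemma~\ref{blocks}, this means that $(c,y)$ is $f$-feasible. Thus $J_k*_cF_1=C_f(c,y)$ is an extremal standard block. \qed

\section{The proof of Theorems A and B}\label{s5}

By Theorem~\ref{key} and induction on $n$, for every $n$ some $\boxplus$-sum of standard blocks is extremal. The order of the summands does not matter. Call $J_k$, $B_1$ and $B_k$ {\it ordinary}, and call the other standard blocks {\it exceptional}. The subscript $r$ of a block is its {\it index}.

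An extremal sum of standard blocks is {\it reduced} if it has as few exceptional blocks as possible and, subject to this, as few blocks of type $C$ as possible.

\begin{lem}\label{redC}
If $C_r(c,c')$ occurs in a reduced sum, then $U-c\leq r-2$ and $c>1$.
\end{lem}
\begin{proof}
Let $d=r-2$. Since $\theta\beta=(U-c)+(c+\theta)$, every $r$-feasible pair satisfies
\begin{equation}\label{Uc}
U-c'\geq\theta d+\frac{\theta(c+\theta)d}{U-c}.
\end{equation}
Suppose that $U-c>d$. Then $d<k$, $c+d\leq[U]$, and $c'\leq[\theta(\beta-d-1)]$. So $B_1\boxplus B_{d+1}$ has the same order as $C_r(c,c')$ and at least the same weight. This is impossible in a reduced sum.

Hence $U-c\leq d$, and (\ref{Uc}) gives $U>U-c'\geq\theta(d+c+\theta)$. It follows that $r\leq k$ and
$$c+c'-1\leq\theta(\beta-r)+(1-\theta)(c-1).$$
If $c\leq1$, then $J_k\boxplus B_r$ could replace $C_r(c,c')$, which is again impossible.
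\end{proof}

We define two operations on an exceptional block of index $r$ in a reduced sum. To {\it enlarge} it, make the replacement
$$J_r\to J_{r+1},\qquad B_r\to B_{r+1},\qquad C_r(c,c')\to C_{r+1}(c-1,c').$$
The last block is standard, because Lemma~\ref{redC} gives $c>1$ and $U-c'\geq\theta^2\beta$. The order increases by $1$, and the weight increases by at least $r-1$.

To {\it shrink} it, make the replacement
$$J_r\to J_{r-1},\qquad B_r\to B_{r-1},\qquad C_r(c,c')\to C_{r-1}(c+[\theta],c').$$
Here $J_0$ is omitted, and a block $C_3(c,c')$ is replaced by $B_1\boxplus B_1$. For $r\geq4$ the last block is standard, because $U-c'\leq\theta\beta$. The order decreases by $1$, and the weight decreases by at most $r-1$. For types $B$ and $C$ it decreases by at most $r-1-[\theta]$; for $C_3(c,c')$ this follows from (\ref{Uc}).

Neither operation increases the number of exceptional blocks or the number of blocks of type $C$.

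\begin{thm}\label{structure}
For every $n$ there is an extremal sum of standard blocks with at most one exceptional block. It can be chosen so that, if an exceptional block is present, then either $B_1$ does not occur or neither $J_k$ nor $B_k$ occurs.
\end{thm}
\begin{proof}
Take a reduced sum. Suppose that it has two exceptional blocks, of indices $r\geq r'$. Enlarge the first and shrink the second. The weight does not decrease, so the new sum is reduced and both new blocks are exceptional. This step could be repeated indefinitely, which is absurd.

Now suppose that there is one exceptional block $X$, of index $r$, that $B_1$ occurs, and that $J_k$ or $B_k$ occurs. If $r-1\geq[U]$, enlarge $X$ and replace one $B_1$ by $J_k$. The sum remains reduced, and we repeat the step until no $B_1$ is left.

It remains to exclude $r-1<[U]$. If $J_k$ occurs, shrink $X$ and replace $J_k$ by $B_1$. This increases the weight. If $B_k$ occurs and $X$ has type $B$ or $C$, shrink $X$ and replace $B_k$ by $J_k\boxplus B_1$. The weight increases by at least $[U]-[\theta^2]-(r-1)+[\theta]>0$. Finally, if $B_k$ occurs and $X=J_r$, replace $B_k\boxplus J_r$ by $J_k\boxplus B_r$. The weight does not decrease, and we are in the case where $J_k$ occurs.
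\end{proof}

\noindent{\it Proof of Theorems A and B.} In the sum given by Theorem~\ref{structure}, let $p$ be the number of blocks $B_1$, and let $p'k$ be the total order of the other ordinary blocks. Let $m$ be the order of the exceptional block, with $m=0$ if there is none. Then $(p,p',m)\in\mathcal T_n$. Since $w(B_k)=2h(k)+[\theta^2]$,
$$M(n)\leq p\,h(k+1)+p'h(k)+\lfloor p'/2\rfloor[\theta^2]+h(m).$$
By Lemma~\ref{blocks}, for every triple in $\mathcal T_n$ the right side is the weight of an admissible matrix of order $n$. This proves both formulas, since $[\theta^2]=0$ when $\Lambda=\mathbb Z$. The last assertion of Theorem A follows because changing ones to zeros does not increase the spectral radius. \qed

\section{Applications}\label{s6}

In this section $\Lambda=\mathbb Z$.

\subsection{$(0,1)$-matrices with zero trace}

\begin{cor}\label{trace}
For $0\leq e\leq n(n-1)$, the minimum spectral radius of an $n\times n$ $(0,1)$-matrix with zero trace and $e$ ones is the least $\lambda\geq0$ with $E(n,\lambda+1)\geq e+n$.
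\end{cor}
\begin{proof}
The map $A\mapsto A+I$ is a bijection from the $(0,1)$-matrices with zero trace to those with all-one diagonal. It adds $n$ ones and increases the spectral radius by $1$. Every sum of standard blocks has all-one diagonal, so the result follows from Theorem A.
\end{proof}

\subsection{A jump at every integer}

If $k$ divides $n$, then $J_k\boxplus\cdots\boxplus J_k$ has $n(n+k)/2$ ones and spectral radius $k$. One further entry $1$ forces the spectral radius above $k+\frac12$, however large $n$ is and however the entries are arranged.

\begin{cor}
Let $n$ and $k$ be positive integers. An $n\times n$ $(0,1)$-matrix with more than $n(n+k)/2$ ones has spectral radius greater than $k+\frac12$.
\end{cor}
\begin{proof}
Take $\beta=k+\frac12$. It suffices to show that a standard block of order $m$ has weight at most $(k-1)m/2$. Note that $(k-1)r/2-\binom r2=r(k-r)/2$. This settles $J_r$. It also settles $B_r$, since $\lfloor\theta(\beta-r)\rfloor\leq(k-r)/2$. For $C_r(c,c')$, inequality (\ref{Uc}) and symmetry give $c,c'\leq(\beta-r+1)/2$. Hence $1\leq c+c'-1\leq k-r\leq r(k-r)/2$.
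\end{proof}

\subsection{The conjecture of Gubarev}

Let $\beta_0$ be the solution of $(x-11)(x-1-\sqrt x)=2$ with $x>11$. Then $\beta_0<11.29$, and $\beta_0$ is the largest root of
$$P(x)=(x^2-12x+9)^2-x(x-11)^2=x^4-25x^3+184x^2-337x+81.$$

\begin{prop}\label{ex}
The minimum spectral radius of a $25\times25$ $(0,1)$-matrix with $441$ ones is $\beta_0$. Every matrix attaining it is irreducible.
\end{prop}
\begin{proof}
Such a matrix has weight $116$. Let $11\leq\beta\leq\beta_0$, so that $k=11$ and $U<3$. Consider a sum of order $25$ of blocks of types $J$ and $B$. It has all-one diagonal blocks of orders $n_i\leq11$, and its weight is $\sum\binom{n_i}2$ plus at most $2$ for each summand of type $B$. If at most one $n_i$ equals $11$, the weight is at most $55+45+6+2$. Otherwise it is at most $110+\max(3+2,\,1+4)=115$.

The only other sum of standard blocks of order $25$ is a single block $C_3(c,c')$. It has $c,c'\leq2$ and weight $112+c+c'$. The pair $(2,2)$ is $3$-feasible for $\beta=\beta_0$ and not for $\beta<\beta_0$. This gives the minimum. A reducible admissible matrix has weight at most $M(i)+M(25-i)$ for some $0<i<25$. This is the weight of a sum of at least two standard blocks, so it is at most $115$.
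\end{proof}

For a graph $G$ with clique number $\omega$, let $c_j$ be the number of its cliques of size $j$, with $c_0=1$. The largest real root $\xi(G)$ of $\sum_j(-1)^jc_jx^{\omega-j}$ is the growth rate of the partially commutative monoid with commutation graph $G$. This polynomial is multiplicative under joins. Let $\xi_-(n,\tau)$ be the minimum of $\xi(G)$ over graphs with $n$ vertices and $\tau$ edges. By \cite[Statement 7.1]{Gu},
$$\xi_-(n,\tau)=\frac{n+\sqrt{n^2-4\tau}}2\qquad\hbox{for }\tau\leq n^2/4.$$
Conjecture 9.1 of \cite{Gu} states that, for $\tau>n^2/4$, every graph attaining $\xi_-(n,\tau)$ has a disconnected complement.

\begin{thm}
This conjecture fails for some $n\leq25$.
\end{thm}
\begin{proof}
Suppose that it holds for all $n\leq25$. We claim that for $n\leq25$ and $\tau\leq\binom n2$ there is an $n\times n$ $(0,1)$-matrix with $\tau$ zeros and spectral radius at most $\xi_-(n,\tau)$, which is reducible if $\tau>n^2/4$.

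If $\tau\leq n^2/4$, take $J_n-Z$, where the $(0,1)$-matrix $Z$ has $\tau$ ones, all in the upper right $\lfloor n/2\rfloor\times\lceil n/2\rceil$ corner. Since $Z^2=0$, the characteristic polynomial is $x^{n-2}(x^2-nx+\tau)$. If $\tau>n^2/4$, a minimizing graph is a join of graphs $G_1$ and $G_2$, and $\xi_-(n,\tau)=\max(\xi(G_1),\xi(G_2))$. Take the $\boxplus$-sum of the two matrices given by induction for the orders and sizes of $G_1$ and $G_2$. This proves the claim.

Now replace the vertices of a path on seven vertices by cliques of sizes $9,2,1,1,1,2,9$, join consecutive cliques completely, and let $G_0$ be the complement. This graph has $25$ vertices, $184$ edges, $337$ triangles, $81$ cliques of size four and no larger clique. So its polynomial is $P$, and $\xi_-(25,184)\leq\beta_0$. The claim then gives a reducible matrix of order $25$ with $441$ ones and spectral radius at most $\beta_0$. This contradicts Proposition~\ref{ex}.
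\end{proof}

\section{Concluding remarks}

Together with \cite{CW} and the earlier work on the maximum, Theorem A determines both extreme values in the rearrangement problem of Schwarz for $(0,1)$-matrices. We have constructed one minimizer for each pair $(n,e)$, but we have not classified all of them. There can be many, as the matrices $J_n-Z$ above show.

Two problems remain open. The first is to find $\xi_-(n,\tau)$ for all graphs, where our reduction to staircases is not available. The second is the minimum for matrices whose entries take two positive values. In that case the condition $z(0)\geq0$ on the profile is replaced by a positive lower bound on $z(0)/z(n)$, so the diagonal blocks can no longer be treated independently.

\end{document}
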